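# Leading fermionic corrections to the width difference in the $B_s$–$\bar B_s$ system at N³LO and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the terms of order $\alpha_s^{n+1}N_f^n$, for every $n$, in the leading-power current-current coefficients of $\Delta\Gamma_s$. The charm mass is neglected on the lines attached to the weak vertices, while the quarks in the gluon self-energy may have any mass. The result is a Borel transform in closed form. It gives the four-loop terms of order $\alpha_s^3N_f^2$ analytically and reproduces the known NLO and $\alpha_s^2N_f$ coefficients. It also determines the leading infrared renormalon, which is reduced but not removed when the pole mass is replaced by a short-distance mass.

## 1 Introduction

The time evolution of the $B_s$–$\bar B_s$ system is fixed by the matrix $M-i\Gamma/2$. Its two eigenstates differ in width by $\Delta\Gamma_s\simeq2|\Gamma_{12}|$. The measured value and the present Standard Model prediction are [1]

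$$\Delta\Gamma_s^{\rm exp}=(0.0781\pm0.0035)\,{\rm ps}^{-1},\qquad \Delta\Gamma_s^{\rm SM}=(0.078\pm0.015)\,{\rm ps}^{-1}.$$

The prediction rests on an expansion in $\Lambda_{\rm QCD}/m_b$ and $\alpha_s$. Its largest errors come from the power corrections [2] and from missing orders in $\alpha_s$.

The leading-power coefficients were computed at NLO in Refs. [3,4]. Asatrian, Hovhannisyan, Nierste and Yeghiazaryan [5] obtained the terms of order $\alpha_s^2N_f$, where $N_f$ counts the quark flavours, with $m_c=0$ on the weak lines. Further fermionic terms followed [6], and the NNLO calculation is now complete, including the charm mass dependence [1,7]. The $|\Delta B|=1$ current-current Hamiltonian has recently reached N³LO [8,9]. To our knowledge, no N³LO term is known in its matching onto $\Gamma_{12}$.

Here we compute the highest power of $N_f$ in this matching at every order, in the approximation and scheme of Ref. [5]. We use established large-$N_f$ methods [10–13], which have been applied to heavy-light currents [11,14] and to semileptonic widths [13]. The two-loop light-fermion terms in the heavy-quark limit of the $\Delta B=2$ operator $Q$ were found in Ref. [15]. The new step is the evaluation of the two-loop diagrams for $\Gamma_{12}$ with an arbitrary power of the gluon propagator. Apart from the known vector correlator, they involve only Gamma functions and one series.

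Sec. 2 sets up the matching and Sec. 3 the renormalization. The coefficients are given in Sec. 4 and discussed numerically in Sec. 5. The diagrams and integrals are derived in the appendices.

## 2 Theoretical framework

We consider two insertions of $C_1O_1+C_2O_2$, where

$$O_1=(\bar s_ic_j)_{V-A}(\bar c_jb_i)_{V-A},\qquad O_2=(\bar s_ic_i)_{V-A}(\bar c_jb_j)_{V-A}.$$

At leading power

$$\Gamma_{12}=\frac{G_F^2m_b^2}{24\pi M_{B_s}}(V_{cb}^*V_{cs})^2\left[(F+P)\langle Q\rangle+(F_S+P_S)\langle Q_S\rangle\right],\tag{2.1}$$

with the pole mass $m_b$ and

$$Q=(\bar s_ib_i)_{V-A}(\bar s_jb_j)_{V-A},\qquad Q_S=(\bar s_ib_i)_{S+P}(\bar s_jb_j)_{S+P}.$$

The colour-rearranged version of $Q_S$ is $\tilde Q_S$. The terms $P$ and $P_S$ contain the penguin diagrams. We write $F=F_{11}C_1^2+F_{12}C_1C_2+F_{22}C_2^2$, and likewise for $F_S$. With $a=\alpha_s/4\pi$, the terms to be computed are

$$F_{ij}=F_{ij}^{(0)}+\sum_{n\ge0}a^{n+1}N_f^n\,F_{ij}^{(n+1)}.\tag{2.2}$$

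We set all renormalization scales to $m_b=1$ and abbreviate

$$\beta=-\tfrac23N_fa,\qquad K_1=3C_1^2+2C_1C_2,\qquad K_2=C_2^2.$$

For the matching we take an incoming quark $b_1$ and an outgoing antiquark $b_2$, both on shell with momentum $p$. The strange quarks $s_1,s_2$ have zero momentum. The subscript labels the bilinear to which a field belongs.

In the rest frame, rotation invariance allows only the spin structures $1$ and $\Sigma=\vec\sigma\otimes\vec\sigma$. Let $P_\sigma=(1+\Sigma)/2$ and $P_c$ exchange spin and colour indices, and let $\tau=T^A\otimes T^A$. Fermi statistics of the two $\bar s$ fields imposes $P_\sigma P_c=-1$. Every amplitude therefore reduces to two numbers:

| channel | $\Sigma$ | $P_c$ | $\tau$ | $Q$ | $Q_S$ | $\tilde Q_S$ |
|---|---|---|---|---|---|---|
| $+$ | $-3$ | $1$ | $1/3$ | $4$ | $-1$ | $-1$ |
| $-$ | $1$ | $-1$ | $-2/3$ | $0$ | $-1$ | $1$ |

The last three columns are tree-level matrix elements. The LO full-theory amplitude is $-\Sigma K$, with $K=K_1+P_cK_2$. Hence $F^{(0)}=K_1+K_2/2$ and $F_S^{(0)}=K_1-K_2$.

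The terms in Eq. (2.2) come from the NLO diagrams with a chain of quark loops in the gluon line. Diagrams with more gluons, and products of corrections, have fewer powers of $N_f$. Let $T^\pm$, $\langle Q\rangle^\pm$ and $\langle Q_S\rangle^\pm$ denote the one-gluon corrections. The matching condition is then

$$X^\pm=T^\pm-F^{(0)}\langle Q\rangle^\pm-F_S^{(0)}\langle Q_S\rangle^\pm,\qquad \delta F=\tfrac14(X^+-X^-),\qquad \delta F_S=-X^-.\tag{2.3}$$

External-leg factors cancel in $X^\pm$. The $k^\mu k^\nu$ part of the gluon propagator drops out by the Ward identities.

## 3 Renormalization and infrared regularization

We use the NDR–$\overline{\rm MS}$ scheme in $d=4-2\epsilon$ dimensions. The evanescent operators are those of Ref. [5], with no further terms in $\epsilon$. With the chiral projectors suppressed,

$$\gamma^\mu\gamma^\alpha\gamma^\nu\otimes\gamma_\nu\gamma_\alpha\gamma_\mu\to(d-2)^2\,\gamma^\mu\otimes\gamma_\mu,\qquad \gamma^\mu\gamma^\nu\otimes\gamma_\nu\gamma_\mu\to4\epsilon^2+8(1-\epsilon)P_\sigma .\tag{3.1}$$

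The opposite orderings follow from the Clifford algebra. The two orderings add up to $2(3d-2)\gamma^\mu\otimes\gamma_\mu$ and to $2d$, respectively. Longer strings do not occur at our order.

We use the following standard result [10,11]. Suppose that the bare chain diagrams sum to

$$\frac a\beta\sum_{L\ge1}\frac{f(\epsilon,L\epsilon)}{L}\Big(\frac{\beta}{\epsilon+\beta}\Big)^L,$$

with $f$ regular at the origin. Then the anomalous dimension is $-2af(-\beta,0)$, and the renormalized sum is

$$a\sum_{n\ge0}\beta^n\Big\{n!\,[u^{n+1}]f(0,u)-\frac{[b^{n+1}]f(-b,0)}{n+1}\Big\}.$$

Here $[u^n]$ extracts the coefficient of $u^n$. Only two limits of $f$ are therefore needed.

The first limit is $f(0,u)=ue^{5u/3}X(u)$. Here $X(u)$ is Eq. (2.3) in four dimensions, with the gluon propagator multiplied by $(-k^2)^{-u}$. The parameter $u$ also regulates the infrared singularities of the individual diagrams. These cancel in Eq. (2.3), which converges for $0<{\rm Re}\,u<1/2$.

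Divergent charm subloops cause no difficulty. Their divergences are polynomial in the momenta and multiply real on-shell integrals, so they have no absorptive part. We may thus use four-dimensional Fierz identities for $X(u)$.

The second limit is fixed by the ultraviolet behaviour of the operator vertices. After angular averaging and use of Eq. (3.1), a one-gluon vertex behaves as

$$r(\epsilon)\,\frac{e^{\gamma_E\epsilon}}{\Gamma(2-\epsilon)}\int^\infty\frac{dA}{A^{1+\epsilon}},\qquad A=-k^2 .$$

The evanescent remainder does not contribute, because the LO absorptive part is finite. Each quark loop supplies a factor $6e^{\gamma_E\epsilon}\Gamma(1+\epsilon){\rm B}(2-\epsilon,2-\epsilon)A^{-\epsilon}$ in addition to its pole, where ${\rm B}$ is the Beta function. With $\rho=rd/4$ this gives $f(\epsilon,0)=\rho(\epsilon)\phi(-\epsilon)$, where

$$\phi(b)=\frac{\Gamma(4+2b)}{3\Gamma(2+b)^2\Gamma(3+b)\Gamma(1-b)}=1+\frac b6-\frac{13}{12}b^2+\Big(\frac{15}8-2\zeta_3\Big)b^3+\dots$$

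Thus the renormalized correction is

$$\mathcal R(X,\rho)=a\sum_{n\ge0}\beta^n\Big\{n!\,[u^n]\big(e^{5u/3}X(u)\big)-\frac{[b^{n+1}]\big(\rho(-b)\phi(b)\big)}{n+1}\Big\}.\tag{3.2}$$

Other renormalization scales are reached with the anomalous dimensions $-2a\rho(-\beta)\phi(\beta)$.

To find $r$, put $v=(d-2)^2/d$ and $y=[4\epsilon^2+8(1-\epsilon)P_\sigma]/d$. Each external leg gives $-C_Fv/2$. For $V-A$ operators, a gluon between opposite fermion arrows gives $v$, and one between equal arrows gives $v-2(3d-2)/d$. For scalar operators, the exchanges $b_1s_1$, $b_1s_2$ and $b_1b_2$ (or $s_1s_2$) give $d$, $y$ and $y-2$. Including colour, we obtain relative to tree level

$$r_{V-A}=\frac{4\tau(d-1)(d-6)}d,\quad r_{Q_S}=2C_F(d-v)+4\tau(y-1),\quad r_{\tilde Q_S}=2C_F(y-v)+2\tau(d+y-2).$$

The first expression applies to $Q$ and to $O_2\pm O_1$. It amounts to $\rho=-2\tau\rho_0$, with $\rho_0=3+\epsilon-2\epsilon^2$.

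We define $\delta_n=n-u$ and $g=\Gamma(1+u)\Gamma(1-2u)/\Gamma(1-u)$. The effective-theory corrections, whose $u$-dependence is derived in Appendix A.1, are

| | function of $u$ (without leg factors) | $\rho$ |
|---|---|---|
| $\langle Q\rangle^+$ | $-8g/u$ | $-\frac83\rho_0$ |
| $\langle Q\rangle^-$ | $16g/(\delta_1\delta_2)$ | $0$ |
| $\langle Q_S\rangle^+$ | $-(4+2u)g/(u\delta_1)$ | $-4+2\epsilon-\frac43\epsilon^2$ |
| $\langle Q_S\rangle^-$ | $-(8+\frac43u)g/(u\delta_1)$ | $-\frac43(4-\epsilon-2\epsilon^2)$ |
| $\langle\tilde Q_S\rangle^+$ | $(8-2u)g/(u\delta_1)$ | $8-10\epsilon-\frac43\epsilon^2$ |
| $\langle\tilde Q_S\rangle^-$ | $4g/(3\delta_1)$ | $-\frac43(2-5\epsilon+2\epsilon^2)$ |

The operator $R_0=Q_S+\alpha_1\tilde Q_S+\frac12\alpha_2Q$ must be power suppressed [2,3]. Setting its two matrix elements to zero gives

$$\alpha_1=1+\mathcal R\Big(\frac{16g}{u\delta_2},\,8-8\epsilon\Big),\qquad \alpha_2=1+\mathcal R\Big(\frac{8g}{u\delta_2},\,4+\frac23\epsilon\Big).\tag{3.3}$$

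The first two orders agree with the massless terms of Ref. [5]. The new coefficients of $a\beta^2$ are

$$\alpha_1:\ \tfrac{2431}{81}+\tfrac{208}3\zeta_2+\tfrac{112}3\zeta_3,\qquad \alpha_2:\ \tfrac{1079}{81}+\tfrac{104}3\zeta_2+\tfrac{56}3\zeta_3 .$$

Eq. (3.2) can be tested at third order in the matching at the electroweak scale. There the $W$ propagator multiplies the ultraviolet integrand by $1/(1+A/M_W^2)$, so that $C_1(M_W)=\mathcal R(3\pi/\sin\pi u,\rho_0)$. The coefficient of $a^3N_f^2$ is $\frac{541}{486}+\frac{20}{27}\pi^2+\frac89\zeta_3$. This is the value printed in Ref. [9] for the traditional operator basis.

## 4 Results for the coefficients $F$, $F_S$

Besides $g$, the result contains the functions

$$S=\frac{\sin\pi u}{\pi u},\qquad Z=S\sum_{n\ge1}{\rm B}(n,1-u)^2,\qquad W=\frac{32S}{2-u}\sum_{k\ge2}\frac{(-1)^kk}{(k^2-\delta_1^2)^2}.$$

The product $C_FW$ is the known relative correction to the absorptive part of the massless vector correlator [12]. We also write $\Omega=g/u-uZ$.

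Inserting Eq. (A.1) and the table of Sec. 3 into Eq. (2.3) gives

$$X^\pm=K_1X_1^\pm+K_2X_2^\pm+\lambda^\pm C_1C_2X_3,\qquad \lambda^+=10,\quad\lambda^-=-\tfrac43,\tag{4.1}$$

with

$$
\begin{aligned}
X_1^+={}&\frac{2(12-16u+3u^2)}{\delta_1\delta_2}\Omega+\frac{2(-8+22u+9u^2-16u^3+3u^4)}{(1+u)\delta_1^2\delta_2^2}S+4W,\\[1mm]
\tfrac34X_1^-={}&\frac{u^2(2+u)}{\delta_1\delta_2}Z+\frac{12-14u-u^2}{u\delta_1\delta_2}g\\
&+\frac{-24+48u-8u^2+3u^3-7u^4-u^5+u^6}{u(1+u)\delta_1^2\delta_2^2\delta_3}S-W,\\[1mm]
\tfrac12X_2^+={}&\frac{-6+21u-23u^2-u^3+3u^4}{\delta_1^2\delta_2}Z+\frac{-6+3u-u^2+u^3-3u^4}{u^2\delta_1^2\delta_2}g\\
&+\frac{12-36u+55u^2-51u^3-28u^4+26u^5+u^6-3u^7}{u^2(1+u)\delta_1^3\delta_2^2}S+\frac W2,\\[1mm]
\tfrac34X_2^-={}&\frac{-6+21u+7u^2-29u^3+u^4}{\delta_1^2\delta_2}Z+\frac{-6+3u-7u^2+5u^3-u^4}{u^2\delta_1^2\delta_2}g\\
&+\frac{36-24u+21u^2+62u^3-239u^4+34u^5+93u^6-32u^7+u^8}{u^2(1+u)\delta_1^3\delta_2^2\delta_3}S-\frac W2,\\[1mm]
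X_3={}&-\frac6{\delta_2}\Omega+\frac6{\delta_2^2}\Big(1-\frac2{u(1-u^2)}\Big)S .
\end{aligned}\tag{4.2}
$$

The two weak vertices contribute $4\Sigma c\rho_0$ to $\rho$, with the colour factor $c$ of Eq. (A.1). Subtracting the effective theory leaves

$$\rho_1^+=-\rho_2^+=12+\tfrac23\epsilon-4\epsilon^2,\quad \rho_1^-=\tfrac43(4-\epsilon-2\epsilon^2),\quad \rho_2^-=\tfrac43(2+3\epsilon-2\epsilon^2),\quad \rho_3=-2\rho_0.\tag{4.3}$$

**Eqs. (4.1)–(4.3) are our main result.** With each $X_i$ replaced by $\mathcal R(X_i,\rho_i)$ in Eq. (2.3), they give every term of Eq. (2.2).

**Expansion to N³LO.** We need

$$
\begin{aligned}
g&=1+2\zeta_2u^2+2\zeta_3u^3+9\zeta_4u^4+\dots,\qquad Z=\zeta_2+4\zeta_3u+\tfrac{31}4\zeta_4u^2+\dots,\\
W&=3+(\tfrac{23}2-12\zeta_3)u+(27-3\zeta_2-18\zeta_3)u^2+\dots
\end{aligned}
$$

Up to terms of order $u^3$, Eq. (4.2) becomes

$$
\begin{aligned}
X_1^+&=\tfrac{12}u+10+(49+12\zeta_2-48\zeta_3)u+(\tfrac{237}2-6\zeta_2-96\zeta_3)u^2,\\
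X_1^-&=\tfrac{16}{3u}-\tfrac{20}9+(-\tfrac{446}{27}+\tfrac{56}3\zeta_2+16\zeta_3)u+(-\tfrac{2750}{81}+\tfrac{104}9\zeta_2+40\zeta_3)u^2,\\
X_2^+&=-\tfrac{12}u-2-24\zeta_2-(\tfrac{13}2+18\zeta_2+48\zeta_3)u-(\tfrac{51}4+51\zeta_2+18\zeta_3+96\zeta_4)u^2,\\
X_2^-&=\tfrac8{3u}+\tfrac{56}9-16\zeta_2+(\tfrac{545}{27}-\tfrac{68}3\zeta_2-16\zeta_3)u+(\tfrac{3619}{162}-\tfrac{302}9\zeta_2+12\zeta_3-64\zeta_4)u^2,\\
X_3&=-\tfrac6u-3-\tfrac92u+(6\zeta_3-\tfrac{15}4)u^2 .
\end{aligned}
$$

Each residue equals $\rho_i(0)$, which confirms that the infrared poles cancel. The coefficients of $a^3N_f^2$ are

$$
\begin{aligned}
F_{11}^{(3)}&=\tfrac{136741}{729}-\tfrac{172}9\zeta_2-\tfrac{4328}{27}\zeta_3,\\
F_{12}^{(3)}&=\tfrac{349543}{4374}-\tfrac{344}{27}\zeta_2-\tfrac{7840}{81}\zeta_3,\\
F_{22}^{(3)}&=-\tfrac{94343}{4374}-\tfrac{374}{81}\zeta_2-\tfrac{1588}{81}\zeta_3-\tfrac{64}9\zeta_4,\\
F_{S,11}^{(3)}&=\tfrac{120148}{729}-\tfrac{1024}9\zeta_2-\tfrac{4928}{27}\zeta_3,\\
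F_{S,12}^{(3)}&=\tfrac{193844}{2187}-\tfrac{2048}{27}\zeta_2-\tfrac{9472}{81}\zeta_3,\\
F_{S,22}^{(3)}&=-\tfrac{126748}{2187}+\tfrac{6736}{81}\zeta_2+\tfrac{992}{81}\zeta_3+\tfrac{512}9\zeta_4 .
\end{aligned}\tag{4.4}
$$

The first three orders obtained from Eq. (4.2) are:

| | $a$ | $a^2N_f$ | $a^3N_f^2$ |
|---|---|---|---|
| $F_{11}$ | $109/6$ | $-5.84736$ | $-36.55$ |
| $F_{12}$ | $-248/9$ | $40.0184$ | $-57.39$ |
| $F_{22}$ | $-157/18-\pi^2/3$ | $20.858$ | $-60.43$ |
| $F_{S,11}$ | $-40/3$ | $82.4693$ | $-241.74$ |
| $F_{S,12}$ | $-248/9$ | $75.6462$ | $-176.70$ |
| $F_{S,22}$ | $-128/9+8\pi^2/3$ | $-42.0084$ | $155.13$ |

The first column equals the $m_c\to0$ limit of Ref. [3]. The second agrees with Ref. [5] in all digits printed there.

**Massive quark loops.** For massless quarks the chain is the effective coupling $a/[1+\beta\ln(Ae^{-5/3})]$. Giving a mass to one flavour, with $z=m_q^2/m_b^2$, adds $-a\Delta$ to the denominator, where

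$$\Delta(A)=4\int_0^1dx\,x(1-x)\ln\Big(1+\frac z{x(1-x)A}\Big).$$

Let $h(A)$ be the resulting change of the effective coupling at any fixed order. It vanishes at large $A$ and needs no renormalization. The diagrams are linear in the propagator, so Mellin inversion (cf. Ref. [13]) gives

$$\delta X=\int\frac{du}{2\pi i}\,X(u)\int_0^\infty dA\,A^{u-1}h(A),\qquad0<{\rm Re}\,u<\tfrac12.\tag{4.5}$$

This covers charm and bottom loops at every order.

At NNLO we have $h=a^2\Delta$, and the inner integral is $4\pi a^2z^u{\rm B}(2-u,2-u)/(u\sin\pi u)$. The poles at $u=\frac12,1,\frac32$ give, for example,

$$
\begin{aligned}
\delta F_{11}^{(2)}&=-4\pi^2\sqrt z+(37-24\ln z)z-4\pi^2z^{3/2}+\dots,\\
\delta F_{S,22}^{(2)}&=\tfrac{32}3\pi^2\sqrt z-\tfrac{208+32\pi^2}3z+\tfrac{608}9\pi^2z^{3/2}+\dots
\end{aligned}
$$

The terms of order $\sqrt z$, $z$ and $z^{3/2}$ agree with Ref. [5] for all six coefficients. This tests Eq. (4.2) away from $u=0$.

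Near $u=\frac12$ we have $g\simeq\frac1{2(1-2u)}$ and $Z\simeq\frac2{1-2u}$. Thus $X\simeq\mathcal N/(1-2u)$, with

$$(\mathcal N_1^+,\mathcal N_1^-,\mathcal N_2^+,\mathcal N_2^-,\mathcal N_3)=(0,\tfrac{32}3,-64,-\tfrac{64}3,0).\tag{4.6}$$

At every order, the term linear in $m_c/m_b$ is therefore $\frac12\mathcal N\int_0^\infty dA\,h(A)/\sqrt A$. With one charm loop and one loop of $N_L$ massless flavours it equals

$$a^3N_L\,\frac{2\pi^2}3\,\mathcal N\sqrt z\,\Big(\ln16z-\frac{14}3\Big).$$

**Penguin diagrams.** In the penguin diagrams of $O_2$ and of the chromomagnetic operator $O_8$, the gluon has the fixed virtuality $m_b^2$. The chain then only multiplies the NLO amplitude of Ref. [3] before the absorptive part is taken. For massless loops

$$P=-\frac{P_S}8=-\frac a{18\pi}\,{\rm Im}\,\frac{(C_2\ell+3C_8)^2}{1-\beta(\ell+1)},\qquad\ell=\tfrac23+i\pi .$$

The $a^2N_f$ term agrees with Ref. [5]. This series is geometric and has no renormalon.

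## 5 Phenomenology of $\Delta\Gamma$

Numerical predictions use the basis $HQ+\tilde H_S\tilde Q_S$ [4], where $H=F-\frac12\alpha_2F_S$ and $\tilde H_S=-\alpha_1F_S$. The prefactor in Eq. (2.1) can be converted to the $\overline{\rm MS}$ mass with the known relation [16], which in our notation reads

$$m_b^2/\bar m_b^2=1+\mathcal R\big(16g/(u\delta_2),\,8-\tfrac{16}3\epsilon\big).$$

The singularity closest to the origin is the pole at $u=\frac12$. At large $n$, the coefficient of $a\beta^n$ therefore behaves as $\mathcal Ne^{5/6}2^nn!$. Eqs. (3.3) and (4.6) give

| mass in the prefactor | $\mathcal N$ for $H$ | $\mathcal N$ for $\tilde H_S$ |
|---|---|---|
| pole | $-\frac{16}3K_1-8K_2$ | $-\frac{32}3K_2$ |
| $\overline{\rm MS}$ | $\frac83K_2$ | $-\frac{32}3K_1$ |

The second row holds for any short-distance mass, including the potential-subtracted mass used in Ref. [1], since all such masses cancel the same pole-mass renormalon. **A short-distance mass therefore does not remove the leading renormalon of these coefficients.** In a consistent expansion the remaining ambiguity must cancel against the dimension-seven matrix elements [14]. We have not verified this cancellation.

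For illustration we take the inputs of Ref. [5]: $C_1=-0.2687$, $C_2=1.1179$, $\alpha_s=0.226$ and $\langle\tilde Q_S\rangle/\langle Q\rangle=1.83/8$. We keep $C_{1,2}$ fixed and all loops massless. Relative to LO, the leading-power current-current term is

$$
\begin{aligned}
&1+a\,(-0.3-3.5\,\beta-76\,\beta^2+\dots)&&\text{(pole)},\\
&1+a\,(10.3+46.5\,\beta+112\,\beta^2+\dots)&&(\overline{\rm MS}).
\end{aligned}
$$

The normalized residue $\mathcal N$ is $-7.7$ in the pole scheme and $+3.0$ in the $\overline{\rm MS}$ scheme. The change of mass thus reduces the renormalon by a factor of about 2.6 and reverses its sign.

For $N_f=5$, the N³LO terms are $-0.5\%$ (pole) and $+0.7\%$ ($\overline{\rm MS}$). Naive non-abelianization [17], $\beta\to\frac{23}3a$, would give $-2.6\%$ and $+3.8\%$. These partial corrections depend on the operator scheme, and Ref. [5] explains why non-abelianization can fail for four-quark operators. They only indicate the possible size of the full N³LO term, so we do not use them to update the prediction for $\Delta\Gamma_s$.

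## 6 Conclusions

We have obtained the leading fermionic part of the current-current coefficients of $\Gamma_{12}$ to all orders, and its N³LO term in explicit form. Eq. (4.5) extends the result to arbitrary masses in the quark loops. The leading renormalon survives the change to a short-distance mass.

The result is not a complete N³LO calculation. It omits lower powers of $N_f$, four-quark penguin operators, and terms of order $m_c^2/m_b^2$ from the weak lines. The last of these would be needed for the flavour-specific CP asymmetry. Eqs. (3.3) and (4.4) form a gauge-invariant part of any future four-loop calculation.

## A Matrix elements

We use two-component spinors, with $\bar x=x^0+\vec x\cdot\vec\sigma$ and $\underline x=x^0-\vec x\cdot\vec\sigma$. Let $q=p-k$, $A=-k^2$ and $D=1-q^2$, so that $2k^0=D-A$ and $\vec k^2=k_0^2+A$. A gluon exchange gives

$$\langle X\rangle_k=\int\frac{d^4k}{i\pi^2}\frac X{k^2A^u}.$$

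Emission of $k$ from $b_1$ inserts $-(2p^\alpha-\underline k\bar\sigma^\alpha)/D$, and absorption by $b_2$ inserts the same factor with the opposite sign. For scalar operators $\underline k\bar\sigma^\alpha$ becomes $\bar k\sigma^\alpha$. Absorption by a strange quark inserts $-\bar\sigma^\alpha\underline k/k^2$, and emission again has the opposite sign.

The spin algebra requires

$$\bar\sigma^\alpha\otimes\bar\sigma_\alpha=1-\Sigma,\quad\sigma^\alpha\otimes\bar\sigma_\alpha=2P_\sigma,\quad\bar\sigma^\alpha\underline x\bar\sigma_\alpha=-2\bar x,\quad\sigma^\alpha\bar x\bar\sigma_\alpha=4x^0 .$$

The projection of $\bar x\otimes\bar y$ onto a channel is $x^0y^0+\frac\Sigma3\vec x\cdot\vec y$.

After a Fierz transformation, the full-theory diagram consists of two open lines. Line I runs from $b_1$ through one charm propagator to $s_2$. Line II runs from $b_2$ through the other to $s_1$. Let $w_{ij}$ be the kinematic factor, relative to LO, for a gluon between $i$ and $j$. The subscript $c$ refers to the charm quark of line I, and $w_{\rm se}$ is its self-energy. The exchange between the two charm lines is $W-2w_{\rm se}$.

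Including colour factors and mirror diagrams,

$$
\begin{aligned}
\frac T{-\Sigma}={}&(C_FK_1+\tau P_cK_2)(2w_{b_1s_1}+W-2w_{\rm se})+2C_FKw_{\rm se}\\
&+\tau K(w_{bb}+w_{ss})+2(\tau K_1+C_FP_cK_2)\,w_{b_1s_2}\\
&+2c\,(w_{b_1c}+w_{s_2c})+2c'(w_{b_2c}+w_{s_1c}),
\end{aligned}\tag{A.1}
$$

where $c=(C_F+\tau)C_1C_2+\tau P_cK_2$ and $c'=(C_F+\tau)C_1C_2+C_FP_cK_2$.

### A.1 Local vertices

All integrals here follow from

$$\int\frac{d^4k}{i\pi^2}\frac1{A^\nu D^n}=\frac{\Gamma(\nu+n-2)\Gamma(4-2\nu-n)}{\Gamma(n)\Gamma(4-\nu-n)}.$$

Put $I=g/(u\delta_1)$. The correction to a heavy-light bilinear is $\langle N/(k^2D)\rangle_k$, with the following numerators and values (cf. Refs. [11,14]):

| bilinear | $N$ | value |
|---|---|---|
| spatial vector | $2k^0-2k^2-\frac43\vec k^2$ | $V_T=-g/(\delta_1\delta_2)$ |
| temporal vector | $2k^0+2k^2+4\vec k^2$ | $-3V_T$ |
| scalar | $2k^0-4k^2$ | $3I$ |
| tensor | $2k^0$ | $-I$ |

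The charm loop is transverse, so $w_{b_1s_1}=V_T$.

For local operators the $ss$ exchange is scaleless. The $bb$ exchange is $e^\pm=-2\langle(2-D\mp A)/D^2\rangle_k$, which gives $e^+=-6\delta_1I$ and $e^-=-2(1+u)I$. The $b_1s_2$ exchange reduces to the bilinear corrections by a Fierz transformation. Hence

$$
\begin{aligned}
\langle Q\rangle^+&=4\tau e^+,&\langle Q_S\rangle&=-(6C_FI+2\tau\Sigma I+\tau e),\\
\langle Q\rangle^-&=-8(C_F-\tau)V_T,&\langle\tilde Q_S\rangle&=-P_c(6\tau I+2C_F\Sigma I+\tau e).
\end{aligned}
$$

### A.2 Exchange between external legs of different vertices

The charm loop is $-[q^2(1-\Sigma)-\bar q\otimes\bar q]\ln(-q^2)$. Define $\{f\}=\frac1\pi{\rm Im}\langle-f\ln(-q^2)\rangle_k$. Projection onto the two channels gives

$$
\begin{aligned}
w_{bb}^\pm&=-2\{q^2(2-D\mp A)/D^2\},\qquad w_{ss}^+=-4\{q^2/k^2\},\qquad w_{ss}^-=0,\\
w_{b_1s_2}^+&=\{(2k^0q^2+\tfrac43\vec k^2)/(k^2D)\},\\
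w_{b_1s_2}^-&=\{(2k^0q^2+4k^2q^2+\tfrac43(7-4D)\vec k^2)/(k^2D)\}.
\end{aligned}
$$

With the integrals of Appendix B.1, and $J=uZ/\delta_1+S/\delta_1^2$, these are

$$
\begin{aligned}
w_{bb}^+&=-\frac{6\delta_1\delta_4}{\delta_2}J+\frac{2(-4+18u-15u^2+3u^3)}{u\delta_1^2\delta_2^2}S,\\
w_{bb}^-&=-\frac{2(1+u)\delta_4}{\delta_2}J-\frac{2(4+2u-u^2)}{u\delta_1\delta_2^2}S,\qquad w_{ss}^+=\frac{8S}{u(1+u)\delta_1^2\delta_2},\\
w_{b_1s_2}^+&=\frac u{\delta_2}J-\frac{4-2u-u^2}{u(1+u)\delta_1\delta_2^2}S,\\
w_{b_1s_2}^-&=\frac{4+5u}{\delta_2}J-\frac{12-38u-u^2+5u^3}{u(1+u)\delta_1\delta_2^2\delta_3}S .
\end{aligned}
$$

### A.3 Gluon attached to a charm line

Let lines I and II carry momenta $l$ and $l'=p-l$. The LO amplitude is

$$-\frac{6P_\sigma}\pi\,{\rm Im}\int\frac{d^4l}{i\pi^2}\frac{\bar l\otimes\bar l'}{l^2l'^2}.$$

When the gluon is attached to line I, every nonvanishing cut passes through line II. We may thus set $l'^2=0$ and integrate over $s=l^2$ with

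$$\Phi[f]=\int_{0^-}^1ds\,(1-s)^2\,\frac1\pi{\rm Im}\frac{f(s+i0)}{-s-i0},\qquad\Phi[(-s)^{-\xi}]=\frac2{\Gamma(1+\xi)\Gamma(3-\xi)}.$$

Inside $\Phi$, and relative to LO, the structures on line I project onto the channels $(+,-)$ as

$$\bar l\to(1,\,1+2s),\qquad\bar p\to(1,\,3),\qquad\bar l\,\underline p\,\bar l\to(1,\,1+2s^2).$$

With $r=l-k$, the numerator $\bar l\otimes\bar l'$ is replaced by

$$
\begin{aligned}
{\rm se}:&\quad-2\,\bar l\,\langle\underline r/r^2\rangle_k\,\bar l\otimes\bar l'/s,\\
s_2c:&\quad\langle4k\cdot r/(k^2r^2)\rangle_k\;\bar l\otimes\bar l',\\
s_1c:&\quad-2(\bar l\otimes1)P_\sigma\langle\bar r\otimes\underline k/(k^2r^2)\rangle_k(1\otimes\bar l'),\\
b_1c:&\quad\langle[2\bar l\underline p\bar r-4(r\cdot k)\bar l\,]\otimes\bar l'/(r^2D)\rangle_k,\\
b_2c:&\quad\langle[-2\bar r\underline p\bar l\otimes\bar l'+2(\bar r\otimes\bar l'\underline k\bar l)P_\sigma]/(r^2D)\rangle_k .
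\end{aligned}
$$

The first three are massless one-loop integrals, proportional to $(-s)^{-u}\,\bar l\otimes\bar l'$. Applying $\Phi$ gives $\kappa^+=2S/(\delta_1\delta_2)$ and $\kappa^-=6S/(\delta_2\delta_3)$, and so

$$w_{\rm se}=-\frac{2\kappa}{u\delta_1\delta_2},\qquad w_{s_2c}=-\frac{4\kappa}{u(1+u)\delta_1},\qquad w_{s_1c}=\frac{2(1-uP_\sigma)\kappa}{u(1+u)\delta_1\delta_2}.$$

For the last two we introduce Feynman parameters with $x_g+x_b+x_c=1$ and shift $k\to k+x_bp+x_cl$. Define

$$U=x_b(x_b+x_c)-x_gx_cs,\qquad V[N]=\int dx\,x_g^uN\,U^{-1-u},\qquad C=-\frac1{2u}\int dx\,x_g^u\,U^{-u}.$$

The shifted tensor $k^\mu k^\nu$ gives $g^{\mu\nu}C$, and $r\cdot k$ gives $\frac{1+s}2V[x_b]-2\delta_2C$. With $V'=V[x_g(1-x_g)]$ we find

$$
\begin{aligned}
w_{b_1c}^+&=\Phi\big[2V[x_g]-2(1+s)V[x_b]+8\delta_2C\big],\\
w_{b_1c}^-&=\Phi\big[2(1+2s^2)V[x_g]-2(1+5s)V[x_b]+8\delta_2(1+2s)C\big],\\
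w_{b_2c}^+&=\Phi\big[-2V[x_g]-2sV'-4C\big],\\
w_{b_2c}^-&=\Phi\big[-2(1+2s^2)V[x_g]+4s(1-s)V[x_gx_b]+(1+2s)(2sV'-4C)\big].
\end{aligned}
$$

The integrals of Appendix B.2 then yield

$$
\begin{aligned}
w_{b_1c}^+&=\frac{2-3u+2u^2+u^3}{\delta_1^2\delta_2}Z+\frac{1-4u+5u^2}{u^2\delta_1^2}g-\frac{4-8u+3u^2-5u^3+u^4+u^5}{u^2\delta_1^3\delta_2^2}S,\\
w_{b_1c}^-&=w_{b_1c}^++\frac{4u(1-2u)}{\delta_1\delta_2}Z+\frac{4(1-10u+9u^2-2u^3)}{\delta_1^2\delta_2^2\delta_3}S,\\
w_{b_2c}^\pm&=-w_{b_1c}^\pm-\frac{6\,\Omega}{\delta_2}+\frac{6S}{\delta_2^2}.
\end{aligned}
$$

## B Master integrals

### B.1 Integrals with a closed charm subloop

Define

$$J(\nu,n)=\frac1\pi{\rm Im}\int\frac{d^4k}{i\pi^2}\frac{-\ln(-q^2)}{A^\nu D^n}.$$

A dispersion relation in $t=q^2$ and one Feynman parameter give

$$J(\nu,n)=\frac1{\Gamma(\nu)\Gamma(2-\nu)}\int_0^1\frac{dt}{(1-t)^n}\int_t^1dx\,x^{\nu-1}[(1-x)(x-t)]^{1-\nu}.$$

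For $n=0$, with a numerator $t^j$, this equals

$$J_j(\nu)=\frac{j!\,(j+1)!\,\Gamma(2-\nu)}{\Gamma(\nu)\Gamma(j+3-\nu)\Gamma(j+4-\nu)}.$$

Integration by parts with $\partial_k\cdot k$ and $\partial_k\cdot p$ yields

$$J(\nu-1,2)=(3-2\nu)J(\nu,1)-\frac2{\Gamma(\nu)\Gamma(4-\nu)},\qquad2J(\nu,2)=(\nu-2)J(\nu,1)+\nu J_0(\nu+1).\tag{B.1}$$

These relations reduce all integrals of Appendix A.2 to the $J_j$ and to $J=J(1+u,1)$. Expanding $1/(1-t)$, and writing $B_n={\rm B}(n,1-u)$, we get

$$J=S\sum_{n\ge1}\frac{nB_n^2}{n+1-u}.$$

The identity

$$B_n^2\Big[\frac{\delta_1n}{n+1-u}-u\Big]=(n-u)B_n^2-(n+1-u)B_{n+1}^2$$

telescopes for ${\rm Re}\,u<\frac12$. It gives

$$\delta_1J=uZ+S/\delta_1.\tag{B.2}$$

For $\hat Z=Z/S$, Eqs. (B.1) and (B.2) imply

$$2(1-2u)\hat Z(u)=(1-u)\hat Z(u-1)+\frac3{1-u},$$

which continues $Z$ to the whole complex plane.

The expansion of $Z$ in Sec. 4 follows from $B_n^2=n^{-2}\exp(2uH_n+u^2H_n^{(2)}+\dots)$, where $H_n$ and $H_n^{(2)}$ are harmonic sums. We use the Euler sums

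$$\sum_n\frac{H_n}{n^2}=2\zeta_3,\qquad\sum_n\frac{H_n^2}{n^2}=\frac{17}4\zeta_4,\qquad\sum_n\frac{H_n^{(2)}}{n^2}=\frac74\zeta_4 .$$

### B.2 Vertex integrals

Take $0<u<\frac12$. A Mellin–Barnes integral separates the two terms of $U$, after which the Feynman integrals are Beta functions:

$$V[N]=\int\frac{d\xi}{2\pi i}(-s)^{-\xi}\,\Gamma(\xi)\Gamma(1-\xi)\,\omega(\xi)\,v_N(\xi),\qquad2u<{\rm Re}\,\xi<1,$$

$$\omega(\xi)=\frac{\Gamma(1+u-\xi)^2\Gamma(\xi-u)\Gamma(\xi-2u)}{\Gamma(1+u)\Gamma(1-u)^2}.$$

The polynomials are $v_1=1$ and

$$v_{x_g}=\frac{1+u-\xi}{\delta_1},\quad v_{x_b}=\frac{(\xi-u)(\xi-2u)}{\delta_1^2},\quad v_{x_g(1-x_g)}=\frac{\xi-2u}{\delta_2}v_{x_g},\quad v_{x_gx_b}=\frac{1+u-\xi}{\delta_2}v_{x_b}.$$

The function $C$ has the same representation with

$$v_C=\frac{(\xi-2u)(\xi+1-2u)}{2\delta_1^2\delta_2},$$

plus the term $-(-s)^{-u}/(2u\delta_1\delta_2)$. This term arises when the contour is moved across $\xi=u$.

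Under $\Phi$, the factor $s^j(-s)^{-\xi}\Gamma(\xi)\Gamma(1-\xi)$ becomes $-2/[(j-\xi)(j+1-\xi)(j+2-\xi)]$. Partial fractions give

$$\Phi[s^jV]=-v(j)M_j+2v(j+1)M_{j+1}-v(j+2)M_{j+2},\qquad M_n=\int\frac{d\xi}{2\pi i}\frac{\omega(\xi)}{n-\xi}.$$

For the cubic polynomial $v_{x_gx_b}$ there is also a $j$-independent remainder. It cancels in the only combination needed, $s-s^2$.

The kernel obeys $(\xi-u)\omega(\xi+1)=(\xi-2u)\omega(\xi)$. Shifting the contour by one unit crosses the pole at $\xi=1+u$, and for $n=0$ also the pole at $\xi=1$. This gives

$$(n-2u)M_n-(n-u)M_{n+1}=\frac S{n-u}\quad(n\ge1),\qquad M_0=\frac{M_1}2-\frac{g-S}{2u^2}.\tag{B.3}$$

It remains to find $M_1$. The scalar diagram without the propagator $1/l^2$ is the integral $J$, so

$$J=\frac1\pi\int_0^1ds\,(1-s)\,{\rm Im}\,V[1]=M_1-M_2 .$$

Eq. (B.3) turns this into $\delta_1J=uM_1+S/\delta_1$. Comparison with Eq. (B.2) shows that $M_1=Z$, which completes the reduction to $g$, $S$ and $Z$.

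## References

[1] U. Nierste, P. Reeck, V. Shtabovenko, M. Steinhauser, JHEP 03 (2026) 094, arXiv:2512.07949.

[2] M. Beneke, G. Buchalla, I. Dunietz, Phys. Rev. D 54 (1996) 4419.

[3] M. Beneke, G. Buchalla, C. Greub, A. Lenz, U. Nierste, Phys. Lett. B 459 (1999) 631, hep-ph/9808385.

[4] M. Ciuchini, E. Franco, V. Lubicz, F. Mescia, C. Tarantino, JHEP 08 (2003) 031; A. Lenz, U. Nierste, JHEP 06 (2007) 072.

[5] H. M. Asatrian, A. Hovhannisyan, U. Nierste, A. Yeghiazaryan, arXiv:1709.02160.

[6] H. M. Asatrian et al., arXiv:2006.13227.

[7] M. Gerlach, U. Nierste, V. Shtabovenko, M. Steinhauser, arXiv:2205.07907; M. Gerlach, U. Nierste, P. Reeck, V. Shtabovenko, M. Steinhauser, JHEP 10 (2025) 162, arXiv:2505.22740.

[8] J. Brod, E. Stamou, T. Steudtner, arXiv:2604.16691.

[9] R. Mason, F. Moretti, U. Nierste, M. Steinhauser, arXiv:2612.11892.

[10] A. Palanques-Mestre, P. Pascual, Commun. Math. Phys. 95 (1984) 277.

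[11] D. J. Broadhurst, A. G. Grozin, hep-ph/9410240.

[12] D. J. Broadhurst, Z. Phys. C 58 (1993) 339; M. Beneke, Nucl. Phys. B 405 (1993) 424.

[13] P. Ball, M. Beneke, V. M. Braun, hep-ph/9502300 and hep-ph/9503492.

[14] M. Neubert, C. T. Sachrajda, hep-ph/9407394.

[15] A. G. Grozin, T. Mannel, A. A. Pivovarov, arXiv:1706.05910.

[16] M. Beneke, V. M. Braun, Nucl. Phys. B 426 (1994) 301.

[17] M. Beneke, V. M. Braun, Phys. Lett. B 348 (1995) 513; see also Ref. [11].
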